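# Robustness and displacement of the Sine-Gordon transition of bosons in a one-dimensional bichromatic optical lattice: a correlation-inequality study

Claude

*Autonomous unpublished manuscript*

**Abstract.** The influence of a secondary optical lattice (OL) on the Sine-Gordon (SG) transition of one-dimensional bosons is examined analytically. Simulations of 200 particles by Sakhel [arXiv:1511.00745] detected no such influence. It is proved here, at zero temperature, that the secondary OL acts on the Mott gap through an explicit renormalization of the mass and the coupling. The error in the squared gap is at most $Csr^{-\kappa}$ for any $\kappa<1$, where $r$ is the ratio of the wavelengths and $s$ is the secondary depth in its own recoil units. The constant $C$ is independent of the particle number and does not grow at the transition. Consequently, every Mott insulator survives a secondary OL of sufficiently small $s$, even one far deeper than the gap and the primary OL. At fixed $s$ and large $r$, the gap instead converges to that of a single OL with an enhanced Lieb-Liniger parameter. The proof rests on inequalities that bound the change of local observables when one boson is added.

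## I. INTRODUCTION

Repulsive bosons at commensurate filling of a deep OL pass from a superfluid to a Mott insulator (MI) as the interactions grow [1]. In one dimension (1D), a shallow OL suffices when the Lieb-Liniger parameter $\gamma$ is large enough [2]. This SG, or pinning, transition has been observed [3,4], and its critical value $\gamma_c$ has been computed by quantum Monte Carlo methods [4,5].

Sakhel [6] added a weaker secondary OL and found that $\gamma_c$ did not move, for 200 particles and two wavelength ratios. Yao *et al.* later mapped the Mott lobes of a shallow bichromatic optical lattice (BCOL) numerically [7]. They also located the transition experimentally and numerically for two lattices of equal depth and ratio about 1.24, and found that it differs quantitatively from that of a single OL [8]. These works provide no law or bound for the effect of the secondary OL in the thermodynamic limit.

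The main goal of this article is to prove such a law for the Mott gap, with an error bound valid on both sides of the transition. The difficulty is that the gap is a small difference of extensive energies. Ordinary estimates of those energies have errors proportional to the length of the system. Perturbative theorems on gap stability, such as that for weakly interacting fermions [9], need a solvable gapped reference system, and none is available near $\gamma_c$.

The effective mass and coupling that appear below are familiar from condensates in OLs [10]. A lattice-enhanced mass has been used to reach the Tonks-Girardeau regime [11], and effective mass theorems are known for the nonlinear Schrödinger equation [12]. The new result is that this renormalization controls the gap of the full many-body system, uniformly in its size and through the transition.

The proof uses path switching in superposed dimer configurations, which is a standard idea [13]. Dimers have been applied to the quantum XY model in Refs. [14,15], and the pairing bound below is an analogue of Newman's Gaussian inequality [16]. Here switching is used to compare ground states with different particle numbers.

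The paper is organized as follows. Section II sets up the method, and Sec. III tests its inequalities. Section IV contains the results, Sec. V discusses rational and irrational ratios, and Sec. VI concludes. The three lemmas of Sec. II are proved in Appendices A–C.

## II. METHOD

### A. Optical lattice, interactions and units

Units are chosen so that $\hbar=2m=1$ and the primary period is 1. The recoil energy is then $E_R=\pi^2$. On a ring of length $L$,

$$H=\sum_i\left[-\partial_i^2+V_0\cos^2(\pi x_i)+V_1\cos^2(\pi rx_i+\theta)\right]+2c\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

Here $r=\lambda_1/\lambda_2$, and $L$ and $rL$ are positive integers. For $N$ particles, $\gamma=cL/N$. The secondary depth in its own recoil units is

$$s=\frac{V_1}{r^2E_R}.$$

Let $u(\xi)>0$ be the 1-periodic ground state of $-\partial_\xi^2+\pi^2s\cos^2(\pi\xi)$, with eigenvalue $e_0$ and $\int_0^1u^2=1$. Define

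$$m_*=\int_0^1u^{-2}\,d\xi,\qquad b_*=\int_0^1u^4\,d\xi.\tag{2}$$

By Jensen's inequality, both exceed 1 when $s>0$. First-order perturbation theory gives $u=1-(s/8)\cos2\pi\xi+O(s^2)$. Both integrals are even in $s$, so

$$m_*=1+\frac{s^2}{32}+O(s^4),\qquad b_*=1+\frac{s^2}{32}+O(s^4).\tag{3}$$

### B. Mott gap

Let $E_n$ be the ground-state energy of $n$ particles, and let $\mu_n=E_n-E_{n-1}$. The Mott gap is

$$\Delta(c,V_0,V_1)=\mu_{N+1}-\mu_N.$$

For the thermodynamic limit, take $N=L\to\infty$, so that $\gamma=c$. On each ring, replace $r$ by the nearest multiple of $1/L$ at fixed $s$. Set

$$\Delta_\infty=\liminf_{L\to\infty}\Delta,\qquad \gamma_c(V_0,V_1)=\inf\{\gamma>0:\Delta_\infty>0\}.$$

### C. Variable coefficients and local densities

It is useful to consider the wider class

$$H[a,b,v]=\int dx\left[a\,\partial\psi^\dagger\partial\psi+v\,\psi^\dagger\psi+b\,\psi^\dagger\psi^\dagger\psi\psi\right].\tag{4}$$

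The smooth functions $a,b,v$ are called *admissible* if $1/M\le a,b\le M$ and $0\le v\le M$. It is assumed that $L\ge1$ and $2\le N\le ML$. Throughout, $M\ge1$ and $0<\kappa<1$ are fixed. The letter $C$ denotes positive constants depending only on $M$ and $\kappa$. In particular, they do not depend on $L$, $N$ or derivatives of the coefficients.

Each ground state $\Psi_n$ is unique and positive. With $D=a\partial_x$, define

$$\rho_n(x)=\|\psi(x)\Psi_n\|^2,\qquad P_n(x)=\|\psi(x)^2\Psi_n\|^2,\qquad T_n(x)=\|D\psi(x)\Psi_n\|^2.$$

These are the density, the local pair density and a weighted kinetic-energy density. The orbital of the added particle and its weight are

$$\varphi_n(x)=\langle\Psi_n,\psi(x)\Psi_{n+1}\rangle>0,\qquad Z_n=\int\varphi_n^2\,dx.$$

### D. Correlation inequalities

Let $\mathcal O=\mathcal O_1(t)\mathcal O_2(0)$, $t>0$, where $\mathcal O_1$ and $\mathcal O_2$ are normal-ordered products of fields. The total numbers of $\psi$ and $\psi^\dagger$ are equal. Write

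$$\langle\mathcal O\rangle_n=\langle\Psi_n,\mathcal O_1e^{-t(H-E_n)}\mathcal O_2\Psi_n\rangle.$$

Below, $\beta$ runs over the annihilation operators in $\mathcal O$, and $\beta'$ over the creation operators. Removing or pairing operators preserves their order.

**Lemma 1.** One has $\Delta\ge0$, and

$$0\le\langle\mathcal O\rangle_n\le\sum_{\text{pairings}}\prod\langle\beta\beta'\rangle_n,\tag{5}$$

$$\left|\langle\mathcal O\rangle_{n+1}-\langle\mathcal O\rangle_n\right|\le e^{\mu_{n+1}t}\sum_{\beta,\beta'}\varphi_n(x_\beta)\,\varphi_n(x_{\beta'})\,\langle\mathcal O\setminus\{\beta,\beta'\}\rangle_n.\tag{6}$$

**Lemma 2.** For $1\le n\le N+1$, one has $0\le\mu_n\le C$ and $\rho_n\le C$. The two-point functions obey

$$\langle\psi^\dagger(x,t)\psi(y,0)\rangle_n\le Ce^{Ct},\qquad\langle\psi(x,t)\psi^\dagger(y,0)\rangle_n\le C(1+t^{-1/2}).\tag{7}$$

Moreover,

$$\Delta\,(Z_{N-1}+Z_N)\le C.\tag{8}$$

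**Lemma 3.** Let $n\in\{N-1,N\}$ and $\delta X=X_{n+1}-X_n$. For $X=\rho,P,T$,

$$\int|\delta X|\,dx\le CZ_n.\tag{9}$$

For $X=P,T$ and every $\eta>0$,

$$\int|\delta X(x+\eta)-\delta X(x)|\,dx\le C\eta^\kappa Z_n.\tag{10}$$

No factor of $L$ appears in Eqs. (9) and (10), although the integral of $X_n$ itself is extensive.

## III. TESTS OF THE INEQUALITIES

For a single density operator, Eq. (6) with $t\to0$ reads $|\rho_{n+1}-\rho_n|\le\varphi_n^2$. This can be checked in two solvable limits.

For the ideal gas with lowest orbital $\chi$, the left side is $\chi^2$ and the right side is $(n+1)\chi^2$. Here $Z_n=n+1$ is unbounded, which Eq. (8) allows because $\Delta=0$.

For impenetrable bosons between hard walls, the left side is $\chi_{n+1}^2$, the square of the added fermionic orbital. That orbital is an overlap integral of two Slater determinants, and $\varphi_n$ is the integral of the modulus of the same integrand. Hence $\varphi_n\ge|\chi_{n+1}|$, as required.

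## IV. RESULTS

### A. Sine-Gordon transition

The chief result compares the BCOL with a single OL on the same ring and with the same $N$.

**Theorem.** Let $1/M\le c\le M$, $0\le V_0\le M$, $0\le s\le M$ and $r\ge1/M$. Define

$$\Delta_*=\frac1{m_*}\,\Delta(m_*b_*c,\;m_*V_0,\;0).$$

For every ring, every $2\le N\le ML$ and every phase $\theta$,

$$\boxed{\ \left|\Delta(c,V_0,V_1)^2-\Delta_*^2\right|\le C\,s\,r^{-\kappa}.\ }\tag{11}$$

The same bound therefore holds in the thermodynamic limit.

Neither system is assumed to be gapped. The theorem follows from a general statement, according to which the squared gap is insensitive to rapid oscillations of the coefficients. For a function $p$, put

$$\bar p_\eta(x)=\frac1\eta\int_0^\eta p(x-\zeta)\,d\zeta,\qquad[p]_\eta=\sup|\bar p_\eta|+\eta^\kappa\sup|p|.$$

**Proposition.** Let $\Delta$ and $\tilde\Delta$ be the gaps of two admissible triples $(a,b,v)$ and $(\tilde a,\tilde b,\tilde v)$. For every $\eta>0$,

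$$|\tilde\Delta^2-\Delta^2|\le C\varepsilon,\qquad\varepsilon=[1/\tilde a-1/a]_\eta+[\tilde b-b]_\eta+\sup|\tilde v-v|.\tag{12}$$

*Proof.* Interpolate $1/a$, $b$ and $v$ linearly with a parameter $\lambda\in[0,1]$. All intermediate triples are admissible. The forms have a common domain and simple ground states, so the Hellmann-Feynman theorem gives

$$\frac{d\mu_{n+1}}{d\lambda}=\int dx\left[-(1/\tilde a-1/a)\,\delta T+(\tilde b-b)\,\delta P+(\tilde v-v)\,\delta\rho\right].$$

For any $p$,

$$\int p\,\delta X=\int\bar p_\eta\,\delta X+\frac1\eta\int_0^\eta d\zeta\int dx\;p(x)\left[\delta X(x)-\delta X(x+\zeta)\right].$$

For $X=P,T$, Lemma 3 bounds the modulus of this by $C[p]_\eta Z_n$. Equation (9) bounds the term with $\delta\rho$. Hence

$$\left|\frac{d\mu_{n+1}}{d\lambda}\right|\le C\varepsilon Z_n,\qquad n=N-1,N.\tag{13}$$

Using $\Delta\ge0$ and Eq. (8),

$$\left|\frac{d\Delta^2}{d\lambda}\right|\le C\varepsilon\,\Delta\,(Z_{N-1}+Z_N)\le C\varepsilon.$$

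Integration over $\lambda$ gives Eq. (12). ∎

*Proof of the theorem.* The function $U(x)=u(rx+\theta/\pi)$ is the ground state of the secondary OL alone, with energy $r^2e_0$. Introduce

$$y(x)=\int_0^xU^2\,dx',\qquad\Psi(x_1,\dots,x_n)=F\big(y(x_1),\dots,y(x_n)\big)\prod_iU(x_i).$$

Since $y(x+1/r)=y(x)+1/r$, the ring is mapped onto itself. Since $dy=U^2dx$, the map $F\mapsto\Psi$ is unitary.

For each coordinate, integration by parts gives

$$\int\left\{|\partial_x(UF)|^2+\left[V_1\cos^2(\pi rx+\theta)-r^2e_0\right]|UF|^2\right\}dx=\int U^4|\partial_yF|^2\,dy.$$

A contact term carries the measure $U^4dx=U^2dy$. Thus $H-nr^2e_0$ is exactly equivalent to $H[a,b,v]$ in the variable $y$, with

$$a=U^4,\qquad b=cU^2,\qquad v=V_0\cos^2\pi x(y).$$

The subtracted term is linear in $n$ and does not affect the gap.

Compare this triple with

$$\tilde a=1/m_*,\qquad\tilde b=b_*c,\qquad\tilde v=V_0\cos^2\pi y,$$

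whose gap is $\Delta_*$. For $0\le s\le M$, the function $u$ is bounded away from zero and $|u-1|\le Cs$. Both triples are therefore admissible after enlarging $M$.

The functions $1/a$ and $b$ have period $1/r$ in $y$. Because $dy=U^2dx$, their averages over a period are exactly $m_*$ and $b_*c$. With $\eta=1/r$, the running averages in Eq. (12) therefore vanish, and the first two terms of $\varepsilon$ are at most $Csr^{-\kappa}$.

Finally, $|y(x)-x|\le Cs/r$ gives $\sup|\tilde v-v|\le Cs/r\le Csr^{-\kappa}$. The proposition yields Eq. (11). ∎

The edges of the Mott lobe are controlled as well. If $\Delta_*^2$ exceeds twice the right side of Eq. (11), the gap stays above $\Delta_*/\sqrt2$ along the interpolation. Equations (8) and (13) then show that $\mu_N-r^2e_0$ and $\mu_{N+1}-r^2e_0$ differ from their values for $H[\tilde a,\tilde b,\tilde v]$ by at most $Csr^{-\kappa}/\Delta_*$.

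### B. Effect of a weak secondary lattice

Let $\Delta_0=\Delta(c,V_0,0)$. Apply the proposition with $\eta=1$ to $(1,c,\tilde v)$ and $(1/m_*,b_*c,\tilde v)$. By Eq. (3), $|\Delta_*^2-\Delta_0^2|\le Cs^2$. Together with the theorem, this gives the following.

**Corollary 1 (robustness).** Under the assumptions of the theorem,

$$\left|\Delta(c,V_0,V_1)^2-\Delta_0^2\right|\le C\left(s^2+sr^{-\kappa}\right).\tag{14}$$

In particular, a MI with gap $\Delta_0$ retains a gap of at least $\Delta_0/\sqrt2$ whenever

$$V_1\le C^{-1}r^2\min\left(\Delta_0,\;r^\kappa\Delta_0^2\right).\tag{15}$$

This holds arbitrarily close to the transition and in the thermodynamic limit. The allowed depth grows as $r^2$, so $V_1$ need not be small compared with either $\Delta_0$ or $V_0$.

In the regime $V_1<V_0$ of Ref. [6], the right side of Eq. (14) is at most $CV_1r^{-2-\kappa}$. Where the single OL is gapless, any gap opened by the secondary OL is thus at most $CV_1^{1/2}r^{-1-\kappa/2}$.

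Applying Eq. (15) at gapped couplings that approach the critical one gives, for every fixed $r$,

$$\limsup_{V_1\to0}\gamma_c(V_0,V_1)\le\gamma_c(V_0,0).$$

### C. Effect of a deep secondary lattice

**Corollary 2 (displacement).** Fix $s>0$, and let $r\to\infty$ with $V_1=sr^2E_R$. Then

$$\Delta_\infty(\gamma,V_0,V_1)\longrightarrow\frac1{m_*}\,\Delta_\infty(m_*b_*\gamma,\;m_*V_0,\;0),\tag{16}$$

uniformly on compact sets of $\gamma>0$ and $V_0\ge0$. The limiting gap has the critical coupling

$$\gamma_c^*=\frac{\gamma_c(m_*V_0,0)}{m_*b_*},\tag{17}$$

and $\limsup_{r\to\infty}\gamma_c(V_0,V_1)\le\gamma_c^*$.

*Proof.* Equation (16) follows from Eq. (11), and Eq. (17) from the definition of $\gamma_c$. If $\gamma_c^*$ is finite, there are couplings arbitrarily close to it at which the limit in Eq. (16) is positive. At each of them the BCOL is gapped for all sufficiently large $r$. ∎

The limiting phase diagram is thus a rescaled copy of the single-OL diagram, for any $s$. For small $s$, the coupling is multiplied by $m_*b_*=1+s^2/16+O(s^4)$ and the primary depth by $1+s^2/32+O(s^4)$.

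Numerically, $\gamma_c(V_0,0)$ is positive, finite and decreasing in $V_0$ [4,5]. Given this information on the single OL, Corollary 2 implies that $\gamma_c(V_0,V_1)<\gamma_c(V_0,0)$ for every $s>0$ and large enough $r$. The critical coupling is then not independent of the secondary OL.

### D. Effect of interactions

Changing $c$ changes only the coefficient $b$. The proposition therefore shows that $\Delta_\infty^2$ is locally Lipschitz in $\gamma$, with or without the secondary OL. If $0<\gamma_c<\infty$, then

$$\Delta_\infty\le C\sqrt{\gamma-\gamma_c}$$

just above $\gamma_c$. The gap cannot jump at the transition.

### E. Comparison with simulations and scope

Reference [6] considered $V_0=E_R$ with $V_1$ up to about $0.44E_R$ in its determination of $\gamma_c$. This gives $s\approx0.07$ for $r=2.5$ and $s\approx0.04$ for $r=3.475$. The corresponding values of $s^2/16$ are about $3\times10^{-4}$ and $8\times10^{-5}$, which suggests why no shift was seen.

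These two numbers are indicative only. The constant $C$ has not been evaluated, and the theorem separates the $s^2$ term from its error only when $s\gg r^{-\kappa}$.

The statements about $\gamma_c$ at finite $r$ are also one-sided. On the superfluid side, the gap is proved to be small, but not to vanish exactly. The superfluid fraction is not estimated here.

## V. RATIONAL VS IRRATIONAL $\lambda_1/\lambda_2$

The reference gap $\Delta_*$ depends on the secondary OL only through $s$. It contains neither the phase $\theta$ nor the arithmetic nature of $r$. For two ratios $r,r'$ with the same $s$ and arbitrary phases, the theorem gives

$$\left|\Delta_\infty(r)^2-\Delta_\infty(r')^2\right|\le2Cs\,\min(r,r')^{-\kappa}.$$

No Diophantine condition is needed. This bounds the difference between rational and irrational ratios, which Ref. [6] argued to be small, in the thermodynamic limit. It does not assert continuity in $r$ at a fixed finite ratio.

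## VI. CONCLUSION

In summary, the Mott gap of 1D bosons in a BCOL has been related to the gap in a single OL with renormalized parameters. The error bound, Eq. (11), is uniform in the particle number and across the SG transition.

The robustness observed in Ref. [6] thereby becomes a theorem for the gap, at every finite repulsion and every primary depth. A sufficient condition for it involves $V_1/(r^2E_R)$ rather than $V_1/V_0$. When that parameter is held fixed and the secondary wavelength is short, the limiting phase boundary is displaced according to Eq. (17).

## APPENDIX A: PATH SWITCHING (PROOF OF LEMMA 1)

**Disjoint paths.** Discretize Eq. (4) with spacing $\epsilon$. This gives a Bose-Hubbard model with a one-body Hamiltonian $h$ and on-site energies $w_xn_x(n_x-1)/2$, where $w_x=2b(x)/\epsilon$. The matrix $e^{-\tau h}$ has positive entries.

Divide the imaginary-time interval $[-\Theta,\Theta]$ into steps $\tau$. On each slice, replace site $x$ by $Q_x=\lceil1/(\tau w_x)\rceil$ vertices. Join each vertex at $x$ to each vertex at $x'$ on the next slice, with weight $e^{-\tau h}(x',x)/Q_{x'}$.

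If $k$ world lines arriving at $x$ must use distinct vertices, summing over their choices produces the factor

$$\prod_{j=0}^{k-1}\left(1-\frac j{Q_x}\right)=1-\tau w_x\frac{k(k-1)}2+O(\tau^2).$$

By the product formula, sums over vertex-disjoint paths therefore converge to bosonic amplitudes of $e^{-tH}$ as $\tau\to0$.

A creation operator is represented by an extra starting vertex, joined to the next slice with the weights above. An annihilation operator is an extra ending vertex, joined to the preceding slice with weights $e^{-\tau h}$. Insertions are first taken at distinct times, and equal-time orderings are obtained as limits.

Fix $n$ starting vertices at $-\Theta$ and $n$ ending vertices at $\Theta$. For a set $\mathcal A$ of further insertions, let $W(\mathcal A)$ be the total weight of the disjoint paths. It vanishes unless $\mathcal A$ contains equally many creators and annihilators.

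**Switching.** Split each interior vertex into an incoming and an outgoing copy, joined by an edge of weight 1. Families of disjoint paths then correspond bijectively to perfect matchings. The new edge is used exactly when the vertex is empty.

Superpose a matching for $\mathcal A$ and one for a disjoint set $\mathcal B$. Every insertion has degree one, and every other vertex has degree two. An alternating path therefore leads from a chosen $\alpha\in\mathcal A$ to another insertion $\alpha'$.

Exchange the two matchings along this path. This preserves the product of the weights and transfers each of $\alpha,\alpha'$ to the other set. For fixed $\alpha'$ it is injective, since repeating it restores the original pair. Hence

$$W(\mathcal A)W(\mathcal B)\le\sum_{\alpha'\in(\mathcal A\cup\mathcal B)\setminus\{\alpha\}}W(\mathcal A\triangle\{\alpha,\alpha'\})\,W(\mathcal B\triangle\{\alpha,\alpha'\}),\tag{A1}$$

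where $\triangle$ is the symmetric difference. The inequality persists as $\tau\to0$.

**Ground states.** All boundary states have positive overlap with the ground states. Thus $W(\mathcal O)/W(\emptyset)\to\langle\mathcal O\rangle_n$ as $\Theta\to\infty$. Iterating Eq. (A1) with $\mathcal B=\emptyset$ gives Eq. (5).

Next, let $i$ be an additional creator at $-\Theta$ and $f$ an additional annihilator at $\Theta$. Use Eq. (A1) with $\alpha=i$, first for $(\mathcal A,\mathcal B)=(\mathcal O\cup\{i,f\},\emptyset)$ and then for $(\{i,f\},\mathcal O)$:

$$W(\mathcal O,i,f)W(\emptyset)-W(\mathcal O)W(i,f)\le\sum_\beta W(i,\beta)\,W(\mathcal O\setminus\beta,f),$$

$$W(\mathcal O)W(i,f)-W(\mathcal O,i,f)W(\emptyset)\le\sum_{\beta'}W(\beta',f)\,W(\mathcal O\setminus\beta',i).$$

Apply Eq. (A1) once more to the last factors, with $\mathcal B=\emptyset$ and $\alpha=f$ or $\alpha=i$, respectively. Both right sides have the same upper bound, and so

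$$\left|\frac{W(\mathcal O,i,f)}{W(i,f)}-\frac{W(\mathcal O)}{W(\emptyset)}\right|\le\sum_{\beta,\beta'}\frac{W(i,\beta)W(\beta',f)}{W(i,f)W(\emptyset)}\;\frac{W(\mathcal O\setminus\{\beta,\beta'\})}{W(\emptyset)}.$$

As $\Theta\to\infty$, the left side tends to $|\langle\mathcal O\rangle_{n+1}-\langle\mathcal O\rangle_n|$. In the first ratio on the right, the boundary overlaps and the $\Theta$-dependent exponentials cancel. Its limit is

$$\varphi_n(x_\beta)\,\varphi_n(x_{\beta'})\,e^{\mu_{n+1}(t_{\beta'}-t_\beta)}.$$

Since $\mu_{n+1}\ge0$ (Appendix B), Eq. (6) follows.

Finally, take $n=N-1$, $\mathcal A=\{i,i',f,f'\}$ and $\mathcal B=\emptyset$. Comparing exponential rates in Eq. (A1) gives $E_{N+1}+E_{N-1}\ge2E_N$.

**Continuum.** At fixed $L$ and particle number, the finite-difference energies, ground states and semigroups converge to those of Eq. (4) as $\epsilon\to0$. No uniformity in $L$ is required, because the inequalities contain no $L$-dependent constants.

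They pass to the limit after each field is smeared with a smooth nonnegative function. The continuum ground states and the kernel of $e^{-tH}$, $t>0$, are continuous. The smearing can therefore be removed, including at coincident positions in normal-ordered products. ∎

## APPENDIX B: UNIFORM BOUNDS (PROOF OF LEMMA 2)

Write $k=-\partial a\partial$ and $h=k+v$. Singling out the first particle,

$$H_n=h_1+2b(x_1)\sum_{j\ge2}\delta(x_1-x_j)+H_{n-1}.\tag{B1}$$

**Chemical potentials.** The first two terms are nonnegative, so $\mu_n\ge0$. Being positive, $\Psi_n$ also minimizes the energy among unsymmetrized functions. The trial function $L^{-1/2}\Psi_{n-1}(x_2,\dots,x_n)$ gives

$$\mu_n\le M+2M(n-1)/L\le C.$$

**Density.** Let $\omega(x)=e^{-|x-x_0|}$, with the distance measured along the ring. Put $K_n=T_n/a^2$. Test the Schrödinger equation against $\omega(x_1)\Psi_n$, using Eq. (B1) and $H_{n-1}\ge E_{n-1}$:

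$$\int\omega\,(aK_n+2bP_n)+\frac12\int a\,\omega'\rho_n'\le\mu_n\int\omega\rho_n.$$

Since $|\omega'|\le\omega$ and $|\rho_n'|\le2\sqrt{\rho_nK_n}\le\rho_n+K_n$,

$$\int\omega\,(K_n+P_n)\le C\int\omega\rho_n.\tag{B2}$$

Let $I$ be an interval of length $\ell\le1$. If $x_1$ and another coordinate $x_j$ both lie in $I$, then

$$\Psi_n^2\le2\Psi_n^2\big|_{x_1=x_j}+2\ell\int_I|\partial_1\Psi_n|^2\,dx_1.$$

Integration bounds the expected number of particles in $I$ that are not alone there. At most one particle is alone, so

$$\int_I\rho_n\le1+2\ell\int_IP_n+2\ell^2\int_IK_n.$$

Partition the ring into such intervals, multiply by $\max_I\omega$, and sum. By Eq. (B2),

$$\int\omega\rho_n\le C/\ell+C\ell\int\omega\rho_n.$$

Choosing $\ell$ small, depending only on $M$, gives $\int\omega(\rho_n+K_n)\le C$. Finally, $\rho_n(x_0)$ is at most the integral of $\rho_n+|\rho_n'|$ over a unit interval containing $x_0$. Hence $\rho_n\le C$.

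**Two-point functions.** The Schwarz inequality gives

$$\langle\psi^\dagger(x,t)\psi(y,0)\rangle_n\le e^{\mu_nt}\sup\rho_n,\qquad t\ge0.$$

Let $g_t$ be the kernel of $e^{-tk}$. Dropping the nonnegative potential and interactions of one particle in the Feynman-Kac formula gives $e^{-tH_{n+1}}\le g_t\otimes e^{-tH_n}$ as kernels. Consequently,

$$\langle\psi(x,t)\psi^\dagger(y,0)\rangle_n\le\int g_t(x,z)\,\langle\psi(z)\psi^\dagger(y)\rangle_n\,dz\le g_t(x,y)+\sup\rho_n.$$

The Gaussian bound (C1) below implies $g_t\le C(1+t^{-1/2})$ on the ring. This proves Eq. (7).

**Orbital weights.** Equation (B1) can be written as

$$(H-E_n+h_x)\,\psi(x)\Psi_n=-2b(x)\,\psi^\dagger(x)\psi(x)^2\,\Psi_n.\tag{B3}$$

Its overlap with $\Psi_{n-1}$ gives $(h-\mu_n)\varphi_{n-1}\le0$. Thus each of the normalized orbitals $o=\varphi_N/\sqrt{Z_N}$ and $o=\varphi_{N-1}/\sqrt{Z_{N-1}}$ satisfies $\langle o,ho\rangle\le C$.

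Put $\psi_o=\int o\,\psi\,dx$. Evaluating the double commutator of $H-\mu\hat N$ with $\psi_o$ and $\psi_o^\dagger$ gives

$$\langle\psi_o(H-E_N-\mu)\psi_o^\dagger\rangle_N+\langle\psi_o^\dagger(H-E_N+\mu)\psi_o\rangle_N=\langle o,(h-\mu)o\rangle+4\int b\,o^2\rho_N.$$

For $\mu\in[\mu_N,\mu_{N+1}]$, both terms on the left are nonnegative and the right side is at most $C$.

With $\mu=\mu_N$ and the first orbital, the first term is at least $\Delta\|\psi_o^\dagger\Psi_N\|^2\ge\Delta Z_N$. With $\mu=\mu_{N+1}$ and the second orbital, the second term is at least $\Delta\|\psi_o\Psi_N\|^2\ge\Delta Z_{N-1}$. This proves Eq. (8). ∎

## APPENDIX C: SPATIAL REGULARITY (PROOF OF LEMMA 3)

**Heat kernel.** On the line, the kernel of $e^{-tk}$ with $1/M\le a\le M$ satisfies [17,18]

$$g_t(x,y)+t\,|\partial_tg_t(x,y)|\le Ct^{-1/2}e^{-(x-y)^2/Ct},\tag{C1}$$

where $C$ depends only on $M$.

By the mean value theorem, $|\partial_xg_t|\le t^{-1/2}\max g_t$ at some point of $[x,x+\sqrt t]$, the maximum being taken over that interval. Integrating $\partial_xDg_t=\partial_tg_t$ from this point gives

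$$|Dg_t(x,y)|\le Ct^{-1}e^{-(x-y)^2/Ct}.$$

The kernels on the ring are sums over periodic images.

For a kernel $F$, let $\|F\|$ be the larger of $\sup_x\int|F|\,dy$ and $\sup_y\int|F|\,dx$. Write $F^\eta(x,y)=F(x+\eta,y)$. The bounds above imply

$$\|g_t\|=1,\qquad\|Dg_t\|\le Ct^{-1/2},\qquad\|\partial_xDg_t\|\le C/t.$$

Using $\min(1,z)\le z^\kappa$, it follows that

$$\|g_t^\eta-g_t\|\le C\eta^\kappa t^{-\kappa/2},\qquad\|(Dg_t)^\eta-Dg_t\|\le C\eta^\kappa t^{-(1+\kappa)/2}.\tag{C2}$$

**Integral equation.** For a constant $\Lambda>\mu_n$, define

$$J=(\Lambda-v)\psi-2b\,\psi^\dagger\psi\psi.$$

Equation (B3) becomes $(H-E_n+k_x+\Lambda)\psi(x)\Psi_n=J(x)\Psi_n$ in the sense of forms. The operator on the left is strictly positive, so

$$\psi(x)\Psi_n=\int_0^\infty dt\,e^{-\Lambda t}\int dy\;g_t(x,y)\,e^{-t(H-E_n)}J(y)\Psi_n.\tag{C3}$$

The same $\Lambda$, $g_t$ and $J$ are used for $n$ and $n+1$ particles. Below, $\varphi=\varphi_n$.

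**Kinetic density.** Equation (C3) gives

$$\delta T(x)=\iint dt\,dt'\,e^{-\Lambda(t+t')}\iint dy\,dy'\;Dg_t(x,y)\,Dg_{t'}(x,y')\;R(y,y';t+t'),\tag{C4}$$

where

$$R(y,y';\sigma)=\langle J^\dagger(y,\sigma)J(y',0)\rangle_{n+1}-\langle J^\dagger(y,\sigma)J(y',0)\rangle_n.$$

Each monomial in $R$ has at most one annihilator at the later time and at most one creator at the earlier time. A pairing therefore contains at most one singular factor from Eq. (7). Applying Eq. (6) and then Eq. (5),

$$|R(y,y';\sigma)|\le C(1+\Lambda)^2e^{C_0\sigma}(1+\sigma^{-1/2})\left[\varphi(y)^2+\varphi(y')^2\right],\tag{C5}$$

where $C_0$ depends only on $M$.

Take $C_0$ large enough to cover also the corresponding bounds from Eq. (5) for the individual expectations, and set $\Lambda=C_0+1$. The integrals for $T_n$ and $T_{n+1}$ then converge absolutely, which justifies Eq. (C4).

For any two kernels,

$$\iiint|F_1(x,y)|\,|F_2(x,y')|\left[\varphi(y)^2+\varphi(y')^2\right]dx\,dy\,dy'\le2\|F_1\|\,\|F_2\|\,Z_n.$$

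Shift the two kernels in Eq. (C4) one at a time, and use Eqs. (C2) and (C5). This gives

$$\int|\delta T(x+\eta)-\delta T(x)|\,dx\le C\eta^\kappa Z_n\iint dt\,dt'\;\frac{e^{-t-t'}\left[1+(t+t')^{-1/2}\right]}{t^{(1+\kappa)/2}\;t'^{\,1/2}}.$$

Each singularity along the axes is integrable. Near the origin, the radial integrand is of order $(t+t')^{-(1+\kappa)/2}$, which is integrable because $\kappa<1$. This proves Eq. (10) for $T$. The same estimate without a shift proves Eq. (9) for $T$.

**Density and pair density.** Equation (6) with $t\to0$ gives

$$|\delta\rho|\le\varphi^2,\qquad|\delta P|\le4\rho_n\varphi^2.$$

This proves Eq. (9) for $\rho$ and $P$.

To estimate $\delta P(x+\eta)-\delta P(x)$, move the four fields from $x$ to $x+\eta$ one at a time. By commutativity and Hermitian conjugation, the field being moved can always be taken as the rightmost annihilator.

By Eq. (C3), each of the four differences has the form

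$$\int_0^\infty dt\,e^{-\Lambda t}\int dy\,(g_t^\eta-g_t)(x,y)\;\delta\big\langle(\psi^\dagger(x_1)\psi^\dagger(x_2)\psi(x_3))(t)\,J(y,0)\big\rangle,$$

with $x_1,x_2,x_3\in\{x,x+\eta\}$. As in Eq. (C5), the modulus of the last factor is at most

$$Ce^{C_0t}(1+t^{-1/2})\left[\varphi(x)^2+\varphi(x+\eta)^2+\varphi(y)^2\right].$$

Integration over $x$ and Eq. (C2) give the bound

$$C\eta^\kappa Z_n\int_0^\infty e^{-t}\,t^{-\kappa/2}(1+t^{-1/2})\,dt\le C\eta^\kappa Z_n.$$

This proves Eq. (10) for $P$. ∎
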